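\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newtheorem{result}{Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smnc}{\textsf{SMN$k$C}\xspace}
\newcommand{\mbc}{\textsf{MB$k$C}\xspace}
\newcommand{\mbp}{\textsf{MBP}\xspace}

\title{Stochastic Minimum-Norm $k$-Clustering:\\ Priorities and Uncertain Clients}
\author{Claude}
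\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Stochastic Minimum-Norm $k$-Clustering}, each of $n$ independent clients has a random location in a metric space and a random priority weight. We open $k$ centers knowing only the distributions. Each client then pays its weight times its distance to the nearest center, and the objective is the expected value of a monotone symmetric norm of these payments. Chakrabarty and Swamy~\cite{CS19} gave a constant-factor approximation for deterministic clients of unit weight. We give a deterministic polynomial-time constant-factor approximation for every such norm and all explicitly given distributions. To our knowledge, none was known even for deterministic clients with priorities. A constant factor is also achievable when clients must be assigned to centers in advance. Our main tool is a dynamic program that finds a path meeting $\ell$ budgets up to a factor $1+\eps$ in time $(2/\eps)^{O(\ell)}$ times a polynomial, which stays polynomial for the $\Theta(\log n)$ budgets that a norm gives rise to.
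\end{abstract}

\section{Introduction}

A choice of $k$ centers gives every client a cost, and a clustering objective is a rule for turning these costs into one number. The sum gives $k$-Median and the maximum gives $k$-Center. Many intermediate rules are also in use, such as $\ell_p$ norms, the sum of the $m$ largest costs, and ordered weighted averages. All of them are \emph{monotone symmetric norms}. Chakrabarty and Swamy~\cite{CS19} showed that one algorithm achieves a constant factor for every norm in this class. Their model assumes that all clients are equally important and that their locations are known. In this paper we remove both assumptions.

In our model, client $j$ has a location $Z_j$ in a metric space and a weight $W_j\ge 0$. The pair $(Z_j,W_j)$ is random, and different clients are independent. Given a monotone symmetric norm $f$, we want a set $S$ of at most $k$ centers that minimizes
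\[
\E\Big[f\big(W_1\,d(Z_1,S),\dots,W_n\,d(Z_n,S)\big)\Big].
\]
We call this problem Stochastic Minimum-Norm $k$-Clustering (\smnc).\medskip

\noindent{\bf Priorities and Uncertainty.}
Both features are well understood for the maximum norm. With deterministic weights we get the weighted, or Priority, $k$-Center problem, for which Plesn\'ik~\cite{Ple87} gave a $2$-approximation. With random locations we get the uncertain $k$-Center problem of Cormode and McGregor~\cite{CM08}, for which Guha and Munagala~\cite{GM09} gave a constant factor.

Less is known for general norms. Weights make the objective an asymmetric function of the distances, so the algorithm of~\cite{CS19} does not apply. Abbasi et al.~\cite{ABB23} handle asymmetric norms, but in restricted metrics and in time exponential in $k$. Ibrahimpur and Swamy~\cite{IS20} introduced the general task of minimizing the expected norm of a random cost vector. They obtained a constant factor for spanning trees, and a super-constant factor for load balancing with arbitrary norms and distributions. \smnc is the clustering problem of this kind, and we are not aware of an earlier constant-factor algorithm for it.\medskip

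\noindent{\bf Our Contributions.}
We show that \smnc has a polynomial-time constant-factor approximation. The expected norm can be replaced by about $\log_2 n$ budget constraints, and the difficulty is to meet all of them at once with only $k$ centers. We give an algorithm for this whose running time is singly exponential in the number of budgets, with a base that does not depend on the instance.

\subsection{Statement of Results}

We assume that each distribution has finite support and is listed explicitly. The norm is accessed through a value oracle. All our algorithms are deterministic.

\begin{result}
There is a polynomial-time $O(1)$-approximation for \smnc.
\end{result}

This includes the deterministic problem of minimizing $f(w_1d(v_1,S),\dots,w_nd(v_n,S))$, a common generalization of the problems in~\cite{Ple87} and~\cite{CS19}. It also includes clients that appear only with some probability, since a weight may be zero.

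The literature on uncertain points also studies an \emph{assigned} version, where each client is tied to one center before its location is revealed.

\begin{result}
There is a polynomial-time $O(1)$-approximation for the assigned version of \smnc.
\end{result}

Both results rest on the following algorithm for paths.

\begin{result}
Let each arc of a directed acyclic graph carry a nonnegative vector of dimension $\ell$, and suppose some source--sink path has total at most $1$ in every coordinate. Then a source--sink path with total at most $1+\eps$ in every coordinate can be found in time $(2/\eps)^{O(\ell)}$ times a polynomial in the input size.
\end{result}

Table~\ref{tab:res} places the clustering results next to earlier ones.

\begin{table}[ht]
\begin{center}
\caption{\label{tab:res}Polynomial-time guarantees. A dash means that we know of no published bound. The first row assumes that every point may be a center.}
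\smallskip
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Unit weights} & \textbf{Arbitrary weights}\\ \hline
Maximum norm, deterministic & $2$ \cite{HS85} & $2$ \cite{Ple87}\\ \hline
Maximum norm, stochastic & $O(1)$ \cite{GM09} & $\mathbf{O(1)}$ (Theorem~\ref{thm:main})\\ \hline
Any norm, deterministic & $408+\eps$ \cite{CS19} & $\mathbf{O(1)}$ (Theorem~\ref{thm:main})\\ \hline
Any norm, stochastic & -- & $\mathbf{O(1)}$ (Theorem~\ref{thm:main})\\ \hline
Any norm, stochastic, assigned & -- & $\mathbf{O(1)}$ (Theorem~\ref{thm:assigned})\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{remark}
The factors we prove are $2000$ for \smnc and $42020$ for the assigned version, and the polynomial running times have large degree. We have not optimized either. Finding the best constants remains open.
\end{remark}

\subsection{Technical Discussion}

The first step follows~\cite{IS20} and~\cite{CS19}. We guess an approximation to the expected sorted cost vector of an optimal solution. The guess yields $\ell=\lceil\log_2 n\rceil+1$ thresholds, and for each threshold a budget on the expected total amount by which the costs exceed it. Any solution that meets these budgets up to a constant has small expected norm. We include short proofs of the statements we need.

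Weights make the budgets hard to meet together. With unit weights, all clients at one point pay the same amount, so the effect of closing a center there is essentially described by a count and a distance. With weights, one point may hold clients of many different priorities, and closing its center charges the $\ell$ budgets in a much less structured way. The resulting problem resembles socially fair clustering with $\ell$ groups. For that problem, LP rounding gives a factor $O(\log\ell/\log\log\ell)$~\cite{MV21}. Ghadiri, Singh and Vempala~\cite{GSV22} obtain a constant by opening $k+\ell$ centers and trying all ways to remove $\ell$ of them. In our setting such an enumeration would take $k^{\Theta(\log n)}$ time.

We adopt the plan of~\cite{GSV22} and first find $k+\ell$ points, using the filtering of Charikar et al.~\cite{CGTS02} and the pairing of Charikar and Li~\cite{CL12}. The cost of removing a point depends on which others are removed. Random separation~\cite{CCC06} makes these costs additive at the price of $2^{O(\ell)}$ trials. What remains is to choose a path in a small acyclic graph subject to $\ell$ budgets.

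The usual dynamic program for this task rounds partial sums to a grid. Errors accumulate along the path, so a path of $N$ arcs needs a grid of width $\eps/N$ and hence $(N/\eps)^{\Theta(\ell)}$ states. This is superpolynomial even for $N=\ell=\log n$. We instead let each coordinate have its own precision, and bound only the \emph{total} number of bits. For every box that can be described with so few bits, we keep the partial path that minimizes $\sum_i 1/(b_i-x_i)$, where $x$ is its vector and $b$ is the upper corner of the box. In the analysis the corner follows the optimal path, and a coordinate receives more bits only when it comes close to the corner. The same sum shows that few coordinates are close at any one time. The reciprocal potential with a moving barrier is borrowed from Batson, Spielman and Srivastava~\cite{BSS12}; here its role is to bound the size of a table.

\subsection{Other Related Works}

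Byrka, Sornat and Spoerhase~\cite{BSS18} gave a constant factor for Ordered $k$-Median, an important special case of the problem in~\cite{CS19}. More recently, Pulyassary and Swamy~\cite{PS26} analyzed adaptive sampling for minimum-norm clustering, and Herold, Kipouridis and Spoerhase~\cite{HKS24} studied objectives that apply one norm inside clusters and another across them. These papers concern deterministic clients. Huang and Li~\cite{HL17} gave an approximation scheme for stochastic $k$-Center in Euclidean space when $k$ and the dimension are fixed. A single one of our budgets is an instance of $k$-Median with discounts~\cite{GMP21}.

Approximation schemes for paths with several objectives are classical; see Papadimitriou and Yannakakis~\cite{PY00}. They run in polynomial time when the number of objectives is fixed. Closest to our path algorithm is the work of Chen, Li, Rabani and Zhang~\cite{CLRZ25}. They also reduce minimum-norm problems to logarithmically many budgets, and use approximate dynamic programming to obtain a constant factor for minimum-norm paths in time $n^{O(\log\log n)}$.

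\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. Powers of a number may have negative exponents. For $x\in\R^n_{\ge0}$, let $x^\downarrow$ be $x$ sorted in nonincreasing order, and let $\Top_m(x)$ be the sum of its $m$ largest entries. A norm $f$ is \emph{monotone} if $0\le x\le y$ implies $f(x)\le f(y)$, and \emph{symmetric} if it is invariant under permuting coordinates. All numbers in the input are rational.

\begin{definition}[Stochastic Minimum-Norm $k$-Clustering (\smnc)]
We are given a finite metric space $(X,d)$, a nonempty set of facilities $F\subseteq X$, an integer $k\ge1$, and a value oracle for a monotone symmetric norm $f$ on $\R^n$. For each $j\in[n]$ we are given the distribution of a pair $(Z_j,W_j)\in X\times\Q_{\ge0}$, as a list of outcomes and probabilities. The $n$ pairs are independent, though $Z_j$ and $W_j$ may depend on each other. Let $Y_j(S)=W_j\,d(Z_j,S)$. We seek a nonempty $S\subseteq F$ with $|S|\le k$ that minimizes $\E f(Y(S))$.
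\end{definition}

We compare norms through the majorization inequality~\cite{HLP34}; see also~\cite{CS19}.

\begin{fact}\label{fact:major}
Let $x,y\in\R^n_{\ge0}$ and $\gamma\ge0$. If $\Top_m(x)\le\gamma\Top_m(y)$ for all $m\in[n]$, then $f(x)\le\gamma f(y)$ for every monotone symmetric norm $f$.
\end{fact}

For derandomization we use the universal sets of Naor, Schulman and Srinivasan~\cite{NSS95}.

\begin{fact}\label{fact:universal}
Given a finite set $P$ and an integer $r\ge1$, one can list in time $2^{O(r)}|P|^{O(1)}$ a family $\mathcal U(P,r)$ of subsets of $P$ with the following property. For all disjoint $I,J\subseteq P$ with $|I|+|J|\le r$, some $A\in\mathcal U(P,r)$ contains $J$ and is disjoint from $I$.
\end{fact}

Algorithm~\ref{alg:filter} is the filtering step of~\cite{CGTS02}.

\begin{algorithm}[ht]
\caption{\textsf{Filter}}\label{alg:filter}
\begin{algorithmic}[1]
\Require Metric $(X,d)$ and values $R_v\ge0$ for $v\in X$
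\State $U\gets X$, $Q\gets\emptyset$
\While{$U\ne\emptyset$}
\State Let $u\in U$ minimize $R_u$, and add $u$ to $Q$
\State $C(u)\gets\{v\in U: d(u,v)\le4R_v\}$
\State $U\gets U\setminus C(u)$
\EndWhile
\Ensure $Q$ and $\{C(u):u\in Q\}$
\end{algorithmic}
\end{algorithm}

\begin{fact}\label{fact:filter}
(a) The sets $C(u)$ partition $X$. (b) If $v\in C(u)$, then $d(u,v)\le4R_v$. (c) Distinct $u,u'\in Q$ satisfy $d(u,u')>4\max(R_u,R_{u'})$.
\end{fact}

Part (c) holds because the later of the two points has the larger $R$-value and was not removed with the earlier one.

\section{Multi-Budget Paths}\label{sec:mbp}

This section contains the dynamic program. It does not involve the metric or the norm.

\begin{definition}[Multi-Budget Path (\mbp)]
We are given a directed acyclic graph, possibly with parallel arcs, with a source and a sink. Each arc $e$ has a vector $c(e)\in\Q^\ell_{\ge0}$. The load of a path $\pi$ is $\load(\pi)=\sum_{e\in\pi}c(e)$. A source--sink path is \emph{$\alpha$-feasible} if every coordinate of its load is at most $\alpha$.
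\end{definition}

\begin{theorem}\label{thm:mbp}
For $\eps\in(0,1]$, there is an algorithm that either returns a $(1+\eps)$-feasible path or correctly reports that no $1$-feasible path exists. Its running time is $(2/\eps)^{O(\ell)}$ times a polynomial in the input size.
\end{theorem}

Let $\eta$ be the largest power of $2$ that is at most $\eps/10$, and let $L=\log_2(8/\eta^3)$. A \emph{box} is a set $\prod_{i\in[\ell]}[a_i,b_i)$ with $0\le a_i<b_i\le2$. It is \emph{admissible} if there are integers $s_i\ge0$ with $\sum_is_i\le L\ell$ such that $a_i$ and $b_i$ are multiples of $2^{-s_i}$ for every $i$.

\begin{fact}\label{fact:boxes}
There are at most $8^{(L+1)\ell}=(2/\eps)^{O(\ell)}$ admissible boxes.
\end{fact}

Indeed, there are $\binom{L\ell+\ell}{\ell}\le2^{(L+1)\ell}$ choices of $(s_i)$. Each allows at most $\prod_i4^{s_i+1}\le4^{(L+1)\ell}$ choices of endpoints. This also shows how to list the boxes.

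\begin{algorithm}[ht]
\caption{Dynamic program for \mbp}\label{alg:mbp}
\begin{algorithmic}[1]
\Require An \mbp instance and $\eps$
\State $\Lambda(\text{source})\gets\{\text{the empty path}\}$
\For{every other node $v$, in topological order}
\State $\Gamma\gets$ all paths formed by a path of $\Lambda(u)$ and an arc from $u$ to $v$, over all nodes $u$
\State $\Lambda(v)\gets\emptyset$
\For{every admissible box $\prod_i[a_i,b_i)$ that contains the load of some path of $\Gamma$}
\State Among these paths, add to $\Lambda(v)$ one that minimizes $\sum_i1/(b_i-\load(\pi)_i)$ \label{ln:keep}
\EndFor
\EndFor
\Ensure A $(1+\eps)$-feasible path of $\Lambda(\text{sink})$ if there is one, and ``infeasible'' otherwise
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:mbp} stores at most one path for each node and box, and computes loads exactly. Fact~\ref{fact:boxes} therefore gives the running time, and Theorem~\ref{thm:mbp} reduces to the next lemma.

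\begin{lemma}\label{lem:survive}
If a $1$-feasible path exists, then $\Lambda(\text{sink})$ contains a $(1+\eps)$-feasible path.
\end{lemma}

To prove it, we walk along a $1$-feasible path and choose a suitable box at each node. We make this choice one coordinate at a time, with the following bookkeeping.

\begin{definition}[Frame]
A \emph{frame} for a number $x\ge0$ is a tuple $(a,b,h,r)$ such that $0\le a\le x<b$, $r\ge0$, $h\le1$ is a power of $2$, both $a$ and $b$ are multiples of $h$, and
\begin{equation}\label{eq:grid}
h\ge\eta^2(b-a)/4.
\end{equation}
Its \emph{potential} is
\[
\psi=\frac1{b-x}-\frac1{b-a}+\frac1{b-a+r}.
\]
\end{definition}

Here $[a,b)$ is one side of a box and $h$ is its precision. The reserve $r$ is an amount by which we are entitled to raise $b$, but have not yet done so.

\begin{claim}\label{clm:step}
Let $(a,b,h,r)$ be a frame for $x$ with potential $\psi$. Let $c\ge0$, and suppose that $\hat r:=r+(1+6\eta)c$ is at most $2$. Then there is a frame $(a',b',h',r')$ for $x+c$, with potential $\psi'$, such that
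\[
\text{(i) }\ \psi'\le\psi,\qquad
\text{(ii) }\ b'+(1+\eta)r'\le b+(1+\eta)\hat r,\qquad
\text{(iii) }\ 1/h'\le8\psi'/\eta^2 .
\]
\end{claim}

\begin{proof}
Let $g=b-x$. The function $\sigma\mapsto1/\sigma-1/(\sigma+r)$ is nonincreasing for $\sigma>0$. Hence
\begin{equation}\label{eq:shrink}
\psi\ge\frac1g-\frac1\sigma+\frac1{\sigma+r}\qquad\text{for all }\sigma\in[g,\,b-a].
\end{equation}

\emph{Case 1: $\hat r\le\eta g$.} Set $b'=b$ and $r'=\hat r$. Let $h'$ be the largest power of $2$ that is at most $\min(h,\eta g)$, and let $a'$ be the largest multiple of $h'$ that is at most $x$. Both $a$ and $b$ are multiples of $h'$, so $a'\ge a$. Thus $\sigma:=b'-a'$ satisfies
\[
g\le\sigma\le\min\big(b-a,\ (1+\eta)g\big).
\]
Since $c\le\hat r\le\eta g$, we have $a'\le x+c<b'$. If $h'=h$, condition~\eqref{eq:grid} is inherited from the old frame. Otherwise $h'>\eta g/2\ge\eta^2\sigma/4$. So we have a frame for $x+c$, and (ii) holds with equality.

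For (i), we use~\eqref{eq:shrink}, $g-c\ge(1-\eta)g$ and $\sigma+r\le\sigma+\hat r\le(1+2\eta)g$:
\[
\psi'-\psi\le\frac{c}{g(g-c)}-\frac{(1+6\eta)c}{(\sigma+r)(\sigma+\hat r)}
\le\frac c{g^2}\left(\frac1{1-\eta}-\frac{1+6\eta}{(1+2\eta)^2}\right)\le0 .
\]
The last step holds because $(1+6\eta)(1-\eta)-(1+2\eta)^2=\eta-10\eta^2\ge0$.

\emph{Case 2: $\hat r>\eta g$.} Set $r'=0$, and let $h'$ be the largest power of $2$ that is at most $\eta\hat r$. Then $h'\le1$. Let $b'$ be the smallest multiple of $h'$ that is at least $b+\hat r$, and let $a'$ be the largest multiple of $h'$ that is at most $x+c$. We have
\[
b'-(x+c)\ge g+\hat r-c\ge g+r>0
\]
and
\[
b'-a'\le g+\hat r+2h'\le(1/\eta+1+2\eta)\,\hat r\le2\hat r/\eta .
\]
Hence $h'>\eta\hat r/2\ge\eta^2(b'-a')/4$, and we have a frame for $x+c$. Its potential is $\psi'=1/(b'-x-c)\le1/(g+r)$, which is at most $\psi$ by~\eqref{eq:shrink} with $\sigma=g$. This proves (i). Also $b'\le b+\hat r+h'\le b+(1+\eta)\hat r$, which is (ii).

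In both cases $r'\le b'-a'$. Since $b'-(x+c)\le b'-a'$, the definition of the potential and~\eqref{eq:grid} give
\[
\psi'\ge\frac1{b'-a'+r'}\ge\frac1{2(b'-a')}\ge\frac{\eta^2}{8h'},
\]
which is (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
Let $v_0,\dots,v_N$ be the nodes of a $1$-feasible path. Let $c^1,\dots,c^N$ be the vectors of its arcs, and let $\lambda^q=c^1+\dots+c^q$. We show by induction on $q$ that $\Lambda(v_q)$ contains a path, with load $x$, for which there are frames $(a_i,b_i,h_i,r_i)$ for $x_i$, with potentials $\psi_i$, such that
\begin{equation}\label{eq:inv}
\sum_{i}\psi_i\le\frac\ell\eta
\qquad\text{and}\qquad
b_i+(1+\eta)r_i\le\eta+(1+\eta)(1+6\eta)\lambda^q_i\quad\text{for all }i\in[\ell].
\end{equation}
As $\lambda^q_i\le1$ and $\eta\le\eps/10\le 1/10$, the last expression is at most $1+9\eta\le1+\eps\le2$. So the case $q=N$ gives $x_i<b_i\le1+\eps$ and proves the lemma.

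For $q=0$, take the empty path and the frame $(0,\eta,\eta,0)$ in each coordinate. Its potential is $1/\eta$.

Suppose~\eqref{eq:inv} holds for some $q<N$. Put $\hat r_i=r_i+(1+6\eta)c^{q+1}_i$. Then
\[
b_i+(1+\eta)\hat r_i\le\eta+(1+\eta)(1+6\eta)\lambda^{q+1}_i\le2,
\]
so Claim~\ref{clm:step} applies in each coordinate. It gives frames $(a_i',b_i',h_i',r_i')$ for the coordinates of $x+c^{q+1}$. By (i) and (ii), these frames satisfy~\eqref{eq:inv} for $q+1$. In particular, $b_i'\le2$. By (iii) and the concavity of the logarithm,
\[
\sum_i\log_2\frac1{h_i'}\le\ell\log_2\Big(\frac1\ell\sum_i\frac{8\psi_i'}{\eta^2}\Big)\le\ell\log_2\frac8{\eta^3}=L\ell .
\]
So the box $\prod_i[a_i',b_i')$ is admissible.

When the algorithm processes $v_{q+1}$, the set $\Gamma$ contains a path of load $x+c^{q+1}$, and this load lies in the box. Line~\ref{ln:keep} therefore stores a path whose load $x'$ lies in the box and satisfies
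\[
\sum_i\frac1{b_i'-x_i'}\le\sum_i\frac1{b_i'-x_i-c^{q+1}_i}.
\]
The same tuples are frames for the coordinates of $x'$. Only the first term of each potential depends on the load, so the total potential does not increase. Thus~\eqref{eq:inv} holds for $x'$.
\end{proof}

\section{Multi-Budget $k$-Clustering}\label{sec:mbc}

We next apply the path algorithm to a deterministic clustering problem with $\ell$ convex budgets.

\begin{definition}[Multi-Budget $k$-Clustering (\mbc)]
We are given $(X,d)$, $F$ and $k$ as before. For each $i\in[\ell]$ and $v\in X$, we are given an explicit piecewise linear function $g_{iv}:\R_{\ge0}\to\R_{\ge0}$ that is convex and nondecreasing, with $g_{iv}(0)=0$. Let
\[
K=\Big\{D\in\R^X_{\ge0}:\ \sum_{v\in X}g_{iv}(D_v)\le1\ \text{ for all }i\in[\ell]\Big\}.
\]
For nonempty $S\subseteq X$, write $d_S$ for the vector $(d(v,S))_{v\in X}$. An \emph{$\alpha$-solution} is a nonempty $S\subseteq F$ with $|S|\le k$ and $d_S\in\alpha K$.
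\end{definition}

\begin{theorem}\label{thm:mbc}
There is an algorithm for \mbc that either returns a $100$-solution or correctly reports that no $1$-solution exists. Its running time is $2^{O(\ell)}$ times a polynomial in the input size.
\end{theorem}

The assumptions on $g_{iv}$ have two immediate consequences.

\begin{fact}\label{fact:convex}
Let $\alpha,\beta>0$. (a) If $D'\in\alpha K$, $D''\in\beta K$ and $0\le D\le D'+D''$, then $D\in(\alpha+\beta)K$. (b) If $\alpha\ge1$ and $\sum_vg_{iv}(D_v)\le\alpha$ for all $i$, then $D\in\alpha K$.
\end{fact}

We start from the following relaxation. The variable $y_o$ is the extent to which facility $o$ is open, and $x_{vo}$ is the extent to which $v$ uses it.
\begin{align}
\sum_{v\in X}\sum_{o\in F}x_{vo}\,g_{iv}(d(v,o))&\le1&&\forall i\in[\ell]\tag{\mbc LP}\\
\sum_{o\in F}x_{vo}&=1&&\forall v\in X\notag\\
\sum_{o\in F}y_o&\le k\notag\\
0\le x_{vo}&\le y_o&&\forall v\in X,\ o\in F.\notag
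\end{align}
A $1$-solution gives a feasible point, so if the LP is infeasible we report that none exists. Otherwise fix a feasible $(x,y)$ and let $R_v=\sum_ox_{vo}d(v,o)$. Jensen's inequality gives $R\in K$.

\subsection{Rounding to $k+\ell$ Points}

\begin{lemma}\label{lem:pseudo}
From $(x,y)$ one can compute in polynomial time a nonempty set $P\subseteq X$ with $|P|\le k+\ell$ and $d_P\in24K$.
\end{lemma}

Run Algorithm~\ref{alg:filter} with the values $R_v$. If $|Q|\le k$, then $P=Q$ works, because $d_Q\le4R$. Assume therefore that $|Q|>k\ge1$. For $u\in Q$ define
\[
\delta_u=d(u,Q\setminus\{u\}),\qquad B_u=\{o\in F:d(u,o)<\delta_u/2\},\qquad z_u=\Big(1-\sum_{o\in B_u}y_o\Big)^+ .
\]
For $v\in C(u)$ let $e_v=(\delta_u/2-d(u,v))^+$. Finally, let $\kappa_{iu}=\sum_{v\in C(u)}g_{iv}(e_v)$, which is the amount we charge to budget $i$ for discarding $u$.

\begin{claim}\label{clm:z}
We have $z_u\le1/2$ for all $u\in Q$, $\ \sum_uz_u\ge|Q|-k$, and $\sum_u\kappa_{iu}z_u\le1$ for all $i\in[\ell]$.
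\end{claim}

\begin{proof}
Since $x_{vo}\le y_o$, every $v\in X$ satisfies $\sum_{o\notin B_u}x_{vo}\ge z_u$. Taking $v=u$ gives $z_u\delta_u/2\le R_u$. By Fact~\ref{fact:filter}(c) we have $R_u<\delta_u/4$, so $z_u\le1/2$. The sets $B_u$ are pairwise disjoint, which gives the second bound. If $v\in C(u)$ and $o\notin B_u$, then $d(v,o)\ge e_v$. Hence $z_u\,g_{iv}(e_v)\le\sum_ox_{vo}\,g_{iv}(d(v,o))$, and summing over $v$ gives the third bound.
\end{proof}

As in~\cite{CL12}, repeatedly pair the two closest unpaired points of $Q$, until at most one is left. The pairs, and the leftover point if there is one, are called \emph{blocks}.

\begin{claim}\label{clm:pair}
If $P\subseteq Q$ meets every pair, then $d(u,P)\le2\delta_u$ for all $u\in Q$.
\end{claim}

\begin{proof}
Let $u'\in Q\setminus\{u\}$ be at distance $\delta_u$ from $u$. Consider the first pair that contains $u$ or $u'$. Both were unpaired when it was formed, so its two points are at distance at most $\delta_u$ from each other. Both points are therefore within $2\delta_u$ of $u$, and one of them is in $P$.
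\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pseudo}]
Consider the polytope of all $\zeta\in\R^Q_{\ge0}$ whose entries sum to at most $1$ on each block and that satisfy $\sum_u\kappa_{iu}\zeta_u\le1$ for all $i$. It contains $z$ by Claim~\ref{clm:z}. Compute a vertex $\zeta$ that maximizes $\sum_u\zeta_u$. This sum is at least $|Q|-k$.

The vector $\zeta$ is non-integral on at most $\ell$ blocks. To see this, note that the constraints of a single block define a simplex with integral vertices. On a non-integral block, $\zeta$ can therefore move both ways along some direction while staying in that simplex. Given $\ell+1$ such directions on different blocks, some nonzero linear combination of them leaves all $\ell$ budget sums unchanged. This is impossible at a vertex.

Let $Q_0$ consist of the points $u$ with $\zeta_u=1$. Each non-integral block contributes at most $1$ to $\sum_u\zeta_u$, so $|Q_0|\ge|Q|-k-\ell$. Hence $P=Q\setminus Q_0$ has at most $k+\ell$ points, and it meets every pair.

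Let $e'_v=e_v$ if $v\in C(u)$ for some $u\in Q_0$, and let $e'_v=0$ otherwise. Then $\sum_vg_{iv}(e'_v)=\sum_{u\in Q_0}\kappa_{iu}\le1$, so $e'\in K$. Take $v\in C(u)$. If $u\in P$, then $d(v,P)\le4R_v$. If $u\in Q_0$, then
\begin{align*}
d(v,P)&\le d(v,u)+2\delta_u&&\text{(by Claim~\ref{clm:pair})}\\
&\le5d(v,u)+4e_v&&\text{(as $\delta_u/2\le d(v,u)+e_v$)}\\
&\le20R_v+4e'_v.&&\text{(by Fact~\ref{fact:filter}(b))}
\end{align*}
So $d_P\le20R+4e'$, and $d_P\in24K$ by Fact~\ref{fact:convex}(a).
\end{proof}

\subsection{Reduction to \mbp}

For $v\in X$, let $p(v)$ be a nearest point of $P$ and let $\phi(v)$ be a nearest facility. If $|P|\le k$, we return $S=\phi(P)$. In this case $d(v,S)\le2d(v,P)+d(v,F)\le2d(v,P)+R_v$, so $S$ is a $49$-solution.

Otherwise write $P=\{p_1,\dots,p_{k+q}\}$ with $1\le q\le\ell$. We must drop $q$ points. Given a nonempty set $A\subseteq P$ of points that may not be dropped, we encode the remaining choices as a path.

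\begin{definition}[The graph $H_A$]
The nodes are the pairs $(s,m)$ with $0\le s\le k+q$ and $0\le m\le q$. The source is $(0,0)$ and the sink is $(k+q,q)$. For $s\ge1$ there are two kinds of arcs, each with an associated distance $\Delta$:
\begin{itemize}
\item a \emph{keep} arc from $(s-1,m)$ to $(s,m)$, with $\Delta=d(p_s,\phi(p_s))$;
\item if $p_s\notin A$ and $m\ge1$, a \emph{drop} arc from $(s-1,m-1)$ to $(s,m)$, with $\Delta=d(p_s,\phi(A))$.
\end{itemize}
Coordinate $i$ of the vector of such an arc is $\sum_{v:\,p(v)=p_s}g_{iv}(\Delta/75)$.
\end{definition}

Source--sink paths correspond to the sets of $q$ dropped points in $P\setminus A$. For such a path $\pi$, let $\Delta^\pi_v$ be the distance associated with the arc that $\pi$ uses for $p(v)$. Then
\begin{equation}\label{eq:load}
\load(\pi)_i=\sum_{v\in X}g_{iv}(\Delta^\pi_v/75).
\end{equation}

\begin{lemma}\label{lem:sound}
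For any nonempty $A\subseteq P$, a $\frac{76}{75}$-feasible path in $H_A$ yields a $100$-solution.
\end{lemma}

\begin{proof}
Let $\pi$ be the path, and let $S$ consist of $\phi(p)$ for the $k$ points $p$ that it keeps. All points of $A$ are kept, so $\phi(A)\subseteq S$. Hence $d(p(v),S)\le\Delta^\pi_v$ for every $v$, and $d_S\le d_P+\Delta^\pi$. By~\eqref{eq:load} and Fact~\ref{fact:convex}(b), $\Delta^\pi\in76K$. Since $d_P\in24K$, we get $d_S\in100K$.
\end{proof}

\begin{lemma}\label{lem:complete}
If a $1$-solution exists, then $H_A$ has a $1$-feasible path for some nonempty $A\in\mathcal U(P,2\ell)$.
\end{lemma}

\begin{proof}
Let $S^*$ be a $1$-solution. The set $p(S^*)$ has at most $k$ points, so we can choose $I\subseteq P\setminus p(S^*)$ with $|I|=q$. For $u\in I$, let $o_u$ be a point of $S^*$ nearest to $u$, and let $J=\{p(o_u):u\in I\}$. The set $J$ is nonempty and disjoint from $I$, and $|I|+|J|\le2\ell$. By Fact~\ref{fact:universal}, some $A\in\mathcal U(P,2\ell)$ contains $J$ and avoids $I$. Let $\pi$ be the path of $H_A$ that drops $I$.

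A kept point $u$ has $d(u,\phi(u))\le d(u,S^*)$. For a dropped point $u$, put $u'=p(o_u)\in A$. By the definitions of $\phi$ and $p$,
\[
d(u',\phi(u'))\le d(u',o_u)\le d(u,o_u).
\]
Hence
\[
d(u,\phi(A))\le d(u,o_u)+d(o_u,u')+d(u',\phi(u'))\le3d(u,S^*).
\]
It follows that $\Delta^\pi_v\le3d(p(v),S^*)\le3d(v,P)+3d(v,S^*)$ for every $v$. As $d_P\in24K$ and $d_{S^*}\in K$, we obtain $\Delta^\pi\in75K$. By~\eqref{eq:load}, $\pi$ is $1$-feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mbc}]
We have already handled the cases where the LP is infeasible or $|P|\le k$. Otherwise, run the algorithm of Theorem~\ref{thm:mbp} with $\eps=1/75$ on $H_A$ for every nonempty $A\in\mathcal U(P,2\ell)$. If some run returns a path, Lemma~\ref{lem:sound} gives a $100$-solution. If none does, Lemma~\ref{lem:complete} shows that there is no $1$-solution. The number of runs and the time per run are both $2^{O(\ell)}$ times a polynomial.
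\end{proof}

\section{Stochastic Minimum-Norm $k$-Clustering}\label{sec:main}

We now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $2000$-approximation for \smnc.
\end{theorem}

Throughout this section, $\ell=\lceil\log_2n\rceil+1$, and budgets are indexed by $i\in\{0,\dots,\ell-1\}$. A \emph{cost vector} is a random vector $Y\in\R^n_{\ge0}$ with finite support and independent coordinates.

\begin{definition}[Target]
A \emph{target} is a nonincreasing vector $t\in\Q^n_{>0}$. Let $m_i$ be the largest $m\in[n]$ with $\Top_m(t)\le2^it_1$, and let $\theta_i=t_{m_i}$. Note that $\theta_0=t_1$. A cost vector $Y$ \emph{meets} $t$ if
\begin{equation}\label{eq:meets}
\sum_{j\in[n]}\E\,(Y_j-\theta_i)^+\le2^it_1\qquad\text{for }i=0,\dots,\ell-1 .
\end{equation}
\end{definition}

The next two lemmas show that meeting a target is equivalent, up to constants, to having small expected norm. They are a form of the comparison between $\E f(Y)$ and $f(\E Y^\downarrow)$ from~\cite{IS20}, combined with the enumeration of thresholds from~\cite{CS19}.

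\begin{lemma}\label{lem:upper}
If a cost vector $Y$ meets $t$, then $\E f(Y)\le7f(t)$.
\end{lemma}

\begin{proof}
Write $Y=Y'+Y''$ with $Y'_j=\min(Y_j,t_1)$. The triangle inequality, symmetry, and~\eqref{eq:meets} for $i=0$ give
\[
\E f(Y'')\le f(1,0,\dots,0)\sum_j\E Y''_j\le f(t_1,0,\dots,0)\le f(t).
\]

Let $G_i=\sum_j(Y'_j-\theta_i)^+/(2^it_1)$ and $G=\max_iG_i$. Each $G_i$ has mean at most $1$ and is a sum of independent terms in $[0,2^{-i}]$. Its variance is thus at most $2^{-i}$. Therefore
\[
\E G\le1+\E\Big(\sum_i(G_i-\E G_i)^2\Big)^{1/2}\le1+\Big(\sum_i2^{-i}\Big)^{1/2}\le1+\sqrt2 .
\]

Fix $m\in[n]$, and let $i\ge0$ be least with $\Top_m(t)\le2^it_1$. Since $\Top_m(t)\le nt_1$, we have $i\le\ell-1$. Also $m\le m_i$, so $\theta_i\le t_m$. The choice of $i$ gives $2^it_1\le2\Top_m(t)$. Hence, in every outcome,
\[
\Top_m(Y')\le m\theta_i+\sum_j(Y'_j-\theta_i)^+\le mt_m+2^it_1G\le(1+2G)\Top_m(t).
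\]
By Fact~\ref{fact:major}, $f(Y')\le(1+2G)f(t)$. Altogether, $\E f(Y)\le(4+2\sqrt2)f(t)\le7f(t)$.
\end{proof}

\begin{lemma}\label{lem:list}
Given rationals $0<\mu\le M$, one can list a family $\mathcal T$ of targets, in time polynomial in $n$ and the encoding lengths of $\mu$ and $M$, with the following property. Every cost vector $Y$ with $\mu\le\E\max_jY_j\le M$ meets some $t\in\mathcal T$ that satisfies $f(t)\le\frac{45}{16}\E f(Y)$.
\end{lemma}

The proof needs one consequence of independence.

\begin{claim}\label{clm:tail}
Let $Y$ be a cost vector and let $\xi=\E Y^\downarrow$. Then $Y$ meets every target $t$ with $t\ge2\xi$.
\end{claim}

\begin{proof}
Fix $m\in[n]$. By Markov's inequality, $\Pr[Y^\downarrow_m\le t_m]\ge1/2$. Let $\mathcal E_j$ be the event that fewer than $m$ coordinates other than $j$ exceed $t_m$. It has probability at least $1/2$ and is independent of $Y_j$.

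If $\mathcal E_j$ holds for some $j$, then at most $m$ coordinates exceed $t_m$. So in every outcome,
\[
\sum_j(Y_j-t_m)^+\,\mathbf 1[\mathcal E_j]\le\Top_m(Y).
\]
Taking expectations gives $\sum_j\E(Y_j-t_m)^+\le2\Top_m(\xi)\le\Top_m(t)$. For $m=m_i$ this implies~\eqref{eq:meets}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
For $m\in[n]$, let $\bar m$ be the ceiling of the largest power of $9/8$ that is at most $m$. Then $8m/9\le\bar m\le m$. The map $m\mapsto\bar m$ is nondecreasing and takes $O(\log n)$ values.

Let $\mathcal T$ consist of all targets $t$ such that each $t_m$ is a power of $9/8$ depending only on $\bar m$, $\ t_1\in[2\mu,3M]$, and $t_n\ge t_1/(12n)$. There are $O(1+\log(M/\mu))$ choices for $t_1$. Given $t_1$, the target is determined by a monotone sequence of length $O(\log n)$ over $O(\log n)$ values, and there are $2^{O(\log n)}$ such sequences. So $\mathcal T$ can be listed in polynomial time.

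Given $Y$, put $\xi=\E Y^\downarrow$. Let $t_m$ be the smallest power of $9/8$ that is at least $2\xi_{\bar m}+\xi_1/(4n)$. Then $2\xi_1\le t_1\le3\xi_1$ and $t_n\ge\xi_1/(4n)$, so $t\in\mathcal T$. Since $t\ge2\xi$, Claim~\ref{clm:tail} shows that $Y$ meets $t$.

As $\xi$ is nonincreasing,
\[
\sum_{s\le m}\xi_{\bar s}\le\sum_{s\le m}\xi_{\lceil8s/9\rceil}\le\int_0^m\xi_{\lceil8u/9\rceil}\,du\le\frac98\Top_m(\xi).
\]
Consequently,
\[
\Top_m(t)\le\frac98\Big(\frac94+\frac14\Big)\Top_m(\xi)=\frac{45}{16}\Top_m(\xi).
\]
Fact~\ref{fact:major} gives $f(t)\le\frac{45}{16}f(\xi)$. Finally, $f(\xi)\le\E f(Y^\downarrow)=\E f(Y)$ by convexity and symmetry.
\end{proof}

\subsection{Reduction to \mbc}

For a target $t$, define an \mbc instance $\mathcal I_t$ on the same $(X,d)$, $F$ and $k$ by
\[
g_{iv}(D)=\frac1{2^it_1}\sum_{j\in[n]}\E\Big[(W_jD-\theta_i)^+\cdot\mathbf 1[Z_j=v]\Big].
\]
These functions are piecewise linear, convex and nondecreasing, and they vanish at $0$. They can be computed exactly from the listed distributions. Comparing with~\eqref{eq:meets} gives the following.

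\begin{fact}\label{fact:equiv}
For nonempty $S\subseteq F$ and $\alpha>0$, we have $d_S\in\alpha K$ in $\mathcal I_t$ if and only if $Y(S)/\alpha$ meets $t$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S^*$ be an optimal solution, of value $\opt$. Let $V$ be the set of points at which some client has positive weight with positive probability. We have $\opt=0$ exactly when $V\subseteq F$ and $|V|\le k$. In that case we return $V$, or any single facility if $V$ is empty.

Assume now that $\opt>0$. Consider all clients $j$, all outcomes $(v,w)$ of $j$, and all $o\in F$. Let $M$ be the largest value of $w\,d(v,o)$, and let $\mu$ be the smallest positive value of $\Pr[(Z_j,W_j)=(v,w)]\cdot w\,d(v,o)$. Then $\mu\le\E\max_jY_j(S^*)\le M$.

List the family $\mathcal T$ of Lemma~\ref{lem:list}, and run the algorithm of Theorem~\ref{thm:mbc} on $\mathcal I_t$ for each $t\in\mathcal T$. Among the runs that return a solution, pick one with the smallest $f(t)$ and output its solution $S$. Since $2^{O(\ell)}=n^{O(1)}$, this takes polynomial time.

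By Lemma~\ref{lem:list}, $Y(S^*)$ meets some $t^*\in\mathcal T$ with $f(t^*)\le\frac{45}{16}\opt$. By Fact~\ref{fact:equiv}, $S^*$ is a $1$-solution of $\mathcal I_{t^*}$, so the run for $t^*$ returns a solution. The target $t$ that we pick thus has $f(t)\le f(t^*)$. The cost vector $Y(S)/100$ meets $t$, and Lemma~\ref{lem:upper} gives
\[
\E f(Y(S))\le100\cdot7\cdot\frac{45}{16}\,\opt\le2000\,\opt.\qedhere
\]
\end{proof}

\section{Assigning Clients in Advance}\label{sec:assigned}

\begin{definition}[Assigned \smnc]
The input is the same as for \smnc. We seek a map $\sigma:[n]\to F$ whose image has at most $k$ points and that minimizes $\E f(Y^\sigma)$, where $Y^\sigma_j=W_j\,d(Z_j,\sigma(j))$.
\end{definition}

\begin{theorem}\label{thm:assigned}
There is a deterministic polynomial-time $42020$-approximation for Assigned \smnc.
\end{theorem}

We first ignore the bound $k$ and choose a fixed home for every client. The homes cannot be chosen separately, because the clients share the $\ell$ budgets. The path algorithm handles this directly.

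\begin{lemma}\label{lem:home}
One can find in polynomial time a map $\tau:[n]\to F$ such that $\E f(Y^\tau)\le20\,\E f(Y^\sigma)$ for every map $\sigma:[n]\to F$.
\end{lemma}

\begin{proof}
If every client has a facility at which its cost is zero with probability one, we use these facilities. Otherwise every map $\sigma$ satisfies $\mu\le\E\max_jY^\sigma_j\le M$, with $\mu$ and $M$ as in the proof of Theorem~\ref{thm:main}.

For each $t\in\mathcal T$, build a graph with nodes $0,\dots,n$, source $0$ and sink $n$. For each $j\in[n]$ and $o\in F$, it has an arc from $j-1$ to $j$ whose $i$th coordinate is
\[
\E\,(W_j\,d(Z_j,o)-\theta_i)^+/(2^it_1).
\]
Source--sink paths correspond to maps $\sigma$, and a path is $1$-feasible exactly when $Y^\sigma$ meets $t$. If it is $1.01$-feasible, then $Y^\sigma/1.01$ meets $t$, because $(u/1.01-\theta_i)^+\le(u-\theta_i)^+/1.01$.

Run the algorithm of Theorem~\ref{thm:mbp} with $\eps=0.01$ for each $t$. Let $\tau$ come from a successful run with the smallest $f(t)$. By Lemma~\ref{lem:list}, this $f(t)$ is at most $\frac{45}{16}\E f(Y^\sigma)$ for every $\sigma$. Lemma~\ref{lem:upper} then bounds the ratio by $1.01\cdot7\cdot\frac{45}{16}<20$.
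\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assigned}]
Let $\sigma^*$ be optimal, with value $\opt$ and image $S^*$. Compute $\tau$ by Lemma~\ref{lem:home}, so that $\E f(Y^\tau)\le20\,\opt$. Form an \smnc instance in which client $j$ is always located at $\tau(j)$ and keeps its random weight $W_j$. In every outcome,
\[
W_j\,d(\tau(j),S^*)\le Y^\tau_j+Y^{\sigma^*}_j .
\]
So the new instance has optimum at most $21\,\opt$, and Theorem~\ref{thm:main} finds a set $S$ of value at most $42000\,\opt$ in it.

Let $\sigma(j)$ be a point of $S$ nearest to $\tau(j)$. Then $Y^\sigma_j\le Y^\tau_j+W_j\,d(\tau(j),S)$ in every outcome, and hence $\E f(Y^\sigma)\le42020\,\opt$.
\end{proof}

\end{document}
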